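\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ou}{{\rm out}}
\newcommand{\inn}{{\rm in}}

\begin{document}

\title[No Type I blow-up for Dirac equations]{Exclusion of Type I blow-up for large solutions of Dirac equation with Hartree-type nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the charge-critical Dirac equation with Yukawa or Coulomb self-interaction in three spatial dimensions, for data of arbitrary size and without symmetry. We prove that no solution blows up at the self-similar rate. More precisely, at a finite blow-up time $T^*$ the self-generated potential must exceed $c(T^*-t)^{-1}(\log|\log(T^*-t)|)^{1/2}$ along a sequence of times. The main step is a smoothing estimate for the Dirac equation with an arbitrarily large, rough, time-dependent potential of size $(T^*-t)^{-1}$. It needs no spectral assumption. We also obtain a corresponding scattering criterion for the massless equation, and global well-posedness for all $L^2$-data in two spatial dimensions.
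\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem in $\R^{1+d}$, $d=2,3$,
\begin{align}\label{main-eq}
\left\{\begin{array}{l}
(-i\partial_t-i\alpha\cdot\nabla+M\beta)\psi=\phi\,\beta\psi,\qquad \phi=V_b*(\psi^\dagger\beta\psi),\\
\psi|_{t=0}=\psi_0 ,
\end{array}\right.
\end{align}
with mass $M\ge0$. If $d=3$, then $\psi$ is $\mathbb C^4$-valued, $b\ge0$, and
$$
\alpha^j=\begin{bmatrix}0&\sigma^j\\ \sigma^j&0\end{bmatrix},\qquad
\beta=\begin{bmatrix}\mathbb I_2&0\\0&-\mathbb I_2\end{bmatrix},\qquad
V_b(x)=\frac{e^{-b|x|}}{4\pi|x|},
$$
where the $\sigma^j$ are the Pauli matrices. If $d=2$, then $\psi$ is $\mathbb C^2$-valued, $(\alpha^1,\alpha^2,\beta)=(\sigma^1,\sigma^2,\sigma^3)$, $b>0$, and $\widehat{V_b}$ is a constant multiple of $(b^2+|\xi|^2)^{-1}$. The model goes back to the work of Chadam and Glassey \cite{CG} on the Dirac-Klein-Gordon system.

The energy of \eqref{main-eq} has no sign, so the only coercive conservation law at hand is that of the charge $\|\psi(t)\|_{L^2}^2$. For $d=3$ the charge is critical: the map $\psi\mapsto\lambda^{3/2}\psi(\lambda t,\lambda x)$ preserves it, and changes the equation only by $(M,b)\mapsto(\lambda M,\lambda b)$.

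Small solutions are well understood. In three dimensions they scatter for data in $H^s$, $s>0$ \cite{Te,Ya}, and for $L^2$-data with some angular regularity \cite{CHL1}. In two dimensions small $L^2$-solutions scatter \cite{CL}, and large solutions are global in $H^s$, $s>0$ \cite{GS}. Whether large solutions can become singular in three dimensions is the main open question. Cho, Hong and Lee \cite{CHL2}, following Candy and Herr \cite{CH}, showed that a solution bounded in an angularly regular $L^2$-space is global and scatters if a scale-invariant $L^4_{t,x}$-type norm is finite. They also treated large data close to the Majorana condition. For recent large-data results on related equations we refer to \cite{CHN}, on the cubic Dirac equation, and to \cite{CM}, where in three dimensions the equation is projected onto positive energies.

\subsection{Blow-up rate condition}
A finite space-time Lebesgue norm is small on short time intervals. Criteria of this kind are therefore perturbative near a possible singularity, and they do not rule out the most natural one, a self-similar collapse. In that scenario
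\begin{align}\label{typeI}
\|\phi(t)\|_{L^\infty}\le\frac{A}{T^*-t}
\end{align}
with a large constant $A$, and the potential acts with strength $A$ on each of infinitely many dyadic time intervals. Blow-up satisfying \eqref{typeI} is said to be of \emph{Type I}. Our main result excludes it, with room to spare.

\begin{thm}\label{main-thm}
There is an absolute constant $c_0>0$ with the following property. Let $d=3$, $M,b\ge0$ and $\frac12<s<1$. Let $\psi\in C([0,T^*);H^s(\R^3))$ be any forward maximal solution to \eqref{main-eq}. If $T^*<\infty$, then
\begin{align}\label{rate}
\limsup_{t\to T^*}\ \frac{(T^*-t)\,\|\phi(t)\|_{L^\infty}}{\sqrt{\log\log\frac1{T^*-t}}}\ge c_0 .
\end{align}
In particular, \eqref{typeI} fails for every $A$.
\end{thm}

The charge is arbitrary, and neither symmetry nor angular regularity is assumed. Smoother data are covered as well, since higher regularity persists while the $H^{1/2}$-norm is bounded, as in \cite{Le}. The local theory shows that $\|\psi(t)\|_{H^s}\gtrsim(T^*-t)^{-s}$ at blow-up. By \eqref{P-bounds} below, Theorem \ref{main-thm} implies that no solution blows up at this scaling rate:
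$$
\limsup_{t\to T^*}\,(T^*-t)^{s}\|\psi(t)\|_{H^s}=\limsup_{t\to T^*}\,(T^*-t)^{\frac32-\frac3p}\|\psi(t)\|_{L^p}=\infty,\qquad 3<p\le\infty .
$$
To our knowledge this is the first regularity criterion for \eqref{main-eq} that tolerates a large scale-invariant quantity which does not become small near $T^*$. The iterated logarithm has an origin similar to that in Tao's criterion for the Navier-Stokes equations \cite{Ta}, namely the constant in a Carleman estimate.

The proof rests on a linear fact: a potential obeying \eqref{typeI} cannot hold charge inside a backward light cone, however large or rough it is (Proposition \ref{smoothing} and Theorem \ref{nonconc}). In similarity variables this becomes a Kato smoothing estimate on $\R\times\mathbb H^3$ for a large time-dependent potential. We prove it by a Carleman estimate with a bounded weight. Such weights go back to Burq \cite{Bu}, and our argument is modelled on the one-dimensional energy method of Datchev \cite{Da}. Metcalfe, Sterbenz and Tataru \cite{MST} used Carleman estimates to prove local energy decay for time-dependent wave operators, where frequency zero requires a spectral hypothesis. Alexakis and Shao \cite{AS} applied Carleman estimates in backward cones to study blow-up of nonlinear waves. The new ingredient here is an explicit bounded matrix multiplier for the first-order system. It gives an estimate that is uniform in the angular momentum and in the time frequency, \emph{including zero}, so no spectral hypothesis is needed.

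We do not settle the large-data problem in three dimensions: blow-up faster than \eqref{rate} is not excluded. Also, Theorem \ref{main-thm} asks for more Sobolev regularity than \cite{CHL2} does.

\subsection{Scattering and the two-dimensional problem}
In the massless case the same linear estimate applies at $t=\pm\infty$. It gives scattering under a decay condition that is not integrable in time.

\begin{thm}\label{scat-thm}
Let $d=3$, $M=0$, $b\ge0$ and $\frac12<s<1$. Suppose that $\psi\in C(\R;H^s)$ solves \eqref{main-eq} and that $\sup_{t}|t|\,\|\phi(t)\|_{L^\infty}<\infty$. Then $\psi$ scatters to free solutions in $L^2$ as $t\to\pm\infty$.
\end{thm}

In two dimensions, global existence for large $L^2$-data was obtained in \cite{CHL2} under a condition on the solution. A short argument shows that no condition is needed.

\begin{thm}\label{2d-thm}
Let $d=2$. For every $\psi_0\in L^2(\R^2)$, \eqref{main-eq} has a unique solution $\psi\in C(\R;L^2)$ with $(\partial_t+\alpha\cdot\nabla)\psi\in L^1_{\rm loc}(\R;L^2)$. It conserves the charge, and on bounded time intervals it depends on $\psi_0$ in a locally Lipschitz way.
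\end{thm}

\subsection*{Organisation}
Section \ref{sec-main} derives Theorem \ref{main-thm} from the linear estimate, Proposition \ref{smoothing}. That proposition is prepared in Section \ref{sec-pre} and proved in Section \ref{sec-car}. Sections \ref{sec-scat} and \ref{sec-2d} contain the proofs of Theorems \ref{scat-thm} and \ref{2d-thm}.

\subsection*{Notations}
\begin{enumerate}
\item We write $X\lesssim Y$ for $X\le CY$. Constants never depend on the parameter $A$. We write $B_r$ for the ball of radius $r$ about the origin, and $S(t)=e^{-t\alpha\cdot\nabla}$ for the free massless propagator. Except in Section \ref{sec-2d} we have $d=3$.
\item For $x=r\omega$ with $\omega\in\mathbb S^2$, we put $\alpha_\omega=\alpha\cdot\omega$ and
$$
\psi_\ou=\tfrac12(1+\alpha_\omega)\psi,\qquad \psi_\inn=\tfrac12(1-\alpha_\omega)\psi .
$$
\item On the cone $\mathcal C=\{|x|<-t\}$ we define $\rho\ge0$ by $e^{2\rho}=(|t|+|x|)/(|t|-|x|)$. For $t<0$ and an interval $I\subset(-\infty,0)$ we set
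$$
q[\psi](t)=\int_{|x|<|t|}|\psi(t,x)|^2dx,\qquad
Z_I[\psi]=\int_I\int_{|x|<|t|}\big(e^{\rho}|\psi_\ou|^2+e^{-\rho}|\psi_\inn|^2\big)\frac{dx\,dt}{|t|}.
$$
\end{enumerate}

\section{Proof of Theorem \ref{main-thm}}\label{sec-main}

A solution to \eqref{main-eq} satisfies the linear equation
\begin{align}\label{lin}
\partial_t\psi+\alpha\cdot\nabla\psi=iU\beta\psi
\end{align}
with $U=\phi-M$. From now on $U$ is any real measurable function that is bounded on $I\times\R^3$ for each compact subinterval $I$ of the time interval considered. Solutions to \eqref{lin} are taken in $C_tL^2_x$. The key estimate is the following.

\begin{prop}\label{smoothing}
There is an absolute constant $C_0$ such that the following holds. Let $A\ge1$, let $I=[t_1,t_2]\subset(-\infty,0)$, and suppose that $|U(t,x)|\le A/|t|$ on $I\times\R^3$. Then every solution to \eqref{lin} on $I$ satisfies
$$
Z_I[\psi]\le e^{C_0A^2}\,q[\psi](t_1).
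$$
\end{prop}

We record some elementary facts about \eqref{lin}. Since $U$ is real, the flow is unitary and
\begin{align}\label{cons}
\partial_t|\psi|^2+\operatorname{div}(\psi^\dagger\alpha\psi)=0 .
\end{align}
Thus charge travels with speed at most one, and $q[\psi]$ is nonincreasing. Let $g\in L^1(0,\infty)$ be nonnegative. Put $G(u)=\int_0^ug$ for $u>0$ and $G(u)=0$ otherwise. Testing \eqref{cons} against $G(|t|-|x|)$ and using $|\psi|^2+\psi^\dagger\alpha_\omega\psi=2|\psi_\ou|^2$, we obtain the flux bound
\begin{align}\label{flux}
2\int_{t_1}^{t_2}\int_{|x|<|t|}g(|t|-|x|)\,|\psi_\ou|^2\,dx\,dt\le\|g\|_{L^1}\,q[\psi](t_1),\qquad t_1<t_2<0 .
\end{align}
If $w(t)=S(t)w(0)$ is a free wave, then
\begin{align}\label{dual}
\frac d{dt}\int w^\dagger\psi\,dx=i\int U\,w^\dagger\beta\psi\,dx .
\end{align}
As $\beta$ anticommutes with $\alpha_\omega$, we have the null structure (compare \cite{DFS})
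\begin{align}\label{null}
|w^\dagger\beta\psi|\le|w_\ou||\psi_\inn|+|w_\inn||\psi_\ou| .
\end{align}
Hence, if $|U|\le A/|t|$ on $I\times\R^3$, the Cauchy-Schwarz inequality gives
\begin{align}\label{CS}
\int_I\int_{|x|<|t|}|U|\,|w^\dagger\beta\psi|\,dx\,dt\le A\,Z_I[w]^{\frac12}Z_I[\psi]^{\frac12}.
\end{align}

\subsection{Local theory}
Let $P(f)=\big\||x|^{-1}*|f|^2\big\|_{L^\infty}$, so that $\|\phi(t)\|_{L^\infty}\le P(\psi(t))$. For $s\ge\frac12$ and $3<p\le\infty$ we have
\begin{align}\label{P-bounds}
P(f)\lesssim\|f\|_{H^{1/2}}^2\le\|f\|_{L^2}^{2-\frac1s}\|f\|_{H^s}^{\frac1s},\qquad
P(f)\lesssim\|f\|_{L^2}^{2-\vartheta}\|f\|_{L^p}^{\vartheta},\quad \frac1\vartheta=\frac32-\frac3p .
\end{align}
The first bound is Kato's inequality followed by interpolation. For the second, split the convolution at $|x|=R$, apply H\"older's inequality, and optimise in $R$. The following statement is standard; compare \cite{Le}.

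\begin{prop}\label{lwp}
Let $\frac12<s<1$ and $\psi_0\in H^s$. Then \eqref{main-eq} has a unique maximal solution $\psi\in C([0,T^*);H^s)$. It conserves the charge, and $\|\psi(t)\|_{H^s}\to\infty$ as $t\to T^*$ if $T^*<\infty$. Moreover,
\begin{align}\label{growth}
\|\psi(t)\|_{H^s}\le\|\psi(t_1)\|_{H^s}\exp\Big(C\int_{t_1}^tP(\psi(t'))\,dt'\Big),\qquad 0\le t_1\le t<T^* .
\end{align}
\end{prop}

\begin{proof}
Let $\mathcal N(f_1,f_2,f_3)=[V_b*(f_1^\dagger\beta f_2)]\beta f_3$. We have the pointwise bound
$$
|V_b*(f_1^\dagger\beta f_2)|^2\le(V_b*|f_1|^2)(V_b*|f_2|^2).
$$
Together with Fubini's theorem, it gives
$$
\|\mathcal N(f_1,f_2,f_3)\|_{L^2}\le\|f_k\|_{L^2}\prod_{l\ne k}P(f_l)^{\frac12},\qquad k=1,2,3 .
$$
Both $\mathcal N$ and $P$ are translation invariant, and
$$
\|f\|_{H^s}^2\approx\|f\|_{L^2}^2+\int\|f(\cdot+y)-f\|_{L^2}^2\,|y|^{-3-2s}\,dy .
$$
Therefore
$$
\|\mathcal N(f_1,f_2,f_3)\|_{H^s}\lesssim\sum_{k}\|f_k\|_{H^s}\prod_{l\ne k}P(f_l)^{\frac12}.
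$$
By \eqref{P-bounds} the nonlinearity is Lipschitz on bounded subsets of $H^s$, and the free massive flow is unitary on $H^s$. The contraction principle and Gronwall's lemma now give the solution, the blow-up alternative and \eqref{growth}. The charge is conserved because $\phi$ is real and bounded.
\end{proof}

\subsection{Conditional non-concentration}
Next we convert Proposition \ref{smoothing} into a power bound for the charge in small balls. The result is still linear.

\begin{thm}\label{nonconc}
There is an absolute constant $C_1\ge1$ such that the following holds. Let $A\ge1$ and $|U(t,x)|\le A/|t|$ on $[-1,0)\times\R^3$. Let $\psi$ solve \eqref{lin} with $E:=\|\psi(-1)\|_{H^{1/2}}^2<\infty$, and put $\epsilon=e^{-C_1A^2}$. Then
\begin{align}\label{morrey}
\sup_{x_0\in\R^3}\int_{|x-x_0|<r}|\psi(t,x)|^2dx\le\frac E\epsilon\,\frac{r}{(r+|t|)^{1-\epsilon}},\qquad -1\le t<0,\quad 0<r\le1 .
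\end{align}
\end{thm}

\begin{proof}
The hypotheses are translation invariant, so we may take $x_0=0$. For $j\ge0$ put
$$
I_j=[-2^{-j},-2^{-j-1}],\qquad q_j=q[\psi](-2^{-j}),\qquad z_j=Z_{I_j}[\psi],\qquad K=e^{C_0A^2}.
$$
Proposition \ref{smoothing} gives
\begin{align}\label{zq}
\sum_{i\ge j}z_i\le Kq_j .
\end{align}

\emph{Step 1: test waves.} Let $-1\le t<0$ and $0<r\le|t|$. Take $f$ supported in $B_r$ with $\|f\|_{L^2}=1$, and let $w(t')=S(t'-t)f$. By Huygens' principle, for $t'\le t$ the wave $w(t')$ is supported in the shell
\begin{align}\label{shell}
|t|-r\le|t'|-|x|\le|t|+r .
\end{align}
This shell lies in $\overline{\mathcal C}$. Since $H^{1/2}\subset L^3$, we have $\|S(t+1)\psi(-1)\|_{L^2(B_r)}\lesssim(rE)^{1/2}$. So \eqref{dual} yields
\begin{align}\label{duhamel}
\Big|\int f^\dagger\psi(t)\,dx\Big|\le C(rE)^{\frac12}+\int_{-1}^t\int|U|\,|w^\dagger\beta\psi|\,dx\,dt' .
\end{align}

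\emph{Step 2: decay of $q_j$.} Take $t=-2^{-j}$ and $r=2^{-j}$, and let $i<j$. On the support of $w$, the quantity $u=|t'|-|x|$ lies in $[0,2^{1-j}]$. For $t'\in I_i$ we have $e^{\rho}\approx(2^{-i}/u)^{1/2}$. We use $\|w(t')\|_{L^2}=1$ for the incoming part. For the outgoing part we use \eqref{flux} with $g(u)=u^{-1/2}\mathbf 1_{u\le2^{1-j}}$. This gives
$$
Z_{I_i}[w]\lesssim2^{\frac{i-j}2}+2^{\frac i2}\int_0^{2^{1-j}}u^{-\frac12}\,du\lesssim2^{\frac{i-j}2}.
$$
By \eqref{CS} and \eqref{duhamel}, $q_j^{1/2}\lesssim(2^{-j}E)^{1/2}+A\sum_{i<j}2^{(i-j)/4}z_i^{1/2}$. Hence
\begin{align}\label{qz}
q_j\lesssim2^{-j}E+A^2\sum_{i<j}2^{\frac{i-j}4}z_i .
\end{align}

We may assume $\epsilon\le\frac18$. Put $\Xi_J=\sum_{j\le J}2^{\epsilon j}q_j$. From \eqref{qz} we get
$$
\Xi_J\lesssim E+A^2\sum_{i<J}2^{\epsilon i}z_i .
$$
On the other hand, $2^{\epsilon i}\le1+\epsilon\sum_{j=1}^i2^{\epsilon j}$. So \eqref{zq} implies
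$$
\sum_{i<J}2^{\epsilon i}z_i\le Kq_0+\epsilon K\,\Xi_J\le KE+\epsilon K\,\Xi_J .
$$
If $C_1$ is large, then $\epsilon A^2K$ is small and the last term can be absorbed. We conclude that
\begin{align}\label{qdecay}
q_j\lesssim A^2KE\,2^{-\epsilon j},\qquad j\ge0 .
\end{align}

\emph{Step 3: all radii.} Let $t\in I_j$ and $r\le|t|$, and let $i\le j$. We apply \eqref{flux} to $\psi$ and to $w$, with $g$ the indicator function of $[|t|-r,|t|+r]$. By \eqref{null} and \eqref{shell},
$$
\int_{I_i\cap[-1,t]}\int|w^\dagger\beta\psi|\,dx\,dt'\le r^{\frac12}(2^{-i}q_i)^{\frac12}+(2^{-i})^{\frac12}(rq_i)^{\frac12}.
$$
On $I_i$ we have $|U|\le2^{i+1}A$. Thus \eqref{duhamel} and \eqref{qdecay} give
$$
\|\psi(t)\|_{L^2(B_r)}^2\lesssim r\Big(E^{\frac12}+A\sum_{i\le j}2^{\frac i2}q_i^{\frac12}\Big)^2\lesssim A^4KE\,r\,|t|^{\epsilon-1}.
$$

Now let $|t|<r\le1$. The charge of $\psi(t)$ in $B_r$ is at most that of $\psi(-r)$ in $B_{2r}$. We cover $B_{2r}$ by a bounded number of balls of radius $r$. We then apply \eqref{qdecay} and the monotonicity of $q$ at each centre. This gives $\|\psi(t)\|_{L^2(B_r)}^2\lesssim A^2KEr^\epsilon$.

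Since $CA^4K\le1/\epsilon$ for large $C_1$, the two bounds prove \eqref{morrey}.
\end{proof}

\subsection{Proof of the blow-up criterion}
We prove Theorem \ref{main-thm} with $c_0=(2C_1)^{-1/2}$. Suppose that $T^*<\infty$ and that \eqref{rate} fails. After a scaling and a time translation the solution is defined on $[-1,0)$. This changes $M$ and $b$, but not the left-hand side of \eqref{rate}.

Write $L=L(t)=\log(1/|t|)$ and $U=\phi-M$. The function $\|\phi(t)\|_{L^\infty}$ is bounded on compact subintervals of $[-1,0)$, and the limit superior in \eqref{rate} is strictly less than $c_0$. So there is $t_1<0$ such that
$$
1+\sup_{-1\le t'\le t}|t'|\,\|U(t')\|_{L^\infty}\le A(t):=c_0\sqrt{\log L(t)},\qquad t_1\le t<0 .
$$

Fix such a $t$. We apply Theorem \ref{nonconc} with $A=A(t)$ to the potential that equals $U$ up to time $t$ and vanishes afterwards. Then $\epsilon=L^{-1/2}$ and $|t|^\epsilon=e^{-\sqrt L}$. Put
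$$
m(r)=\frac1r\sup_{x_0}\int_{|x-x_0|<r}|\psi(t)|^2dx,\qquad k(t)=\frac{\sqrt L\,e^{-\sqrt L}}{|t|}.
$$
In the rest of this proof, constants may depend on $s$ and $E$. Sums over $r$ run over dyadic $r\le1$. By \eqref{morrey},
$$
\sum_{r\ge|t|}m(r)\lesssim k(t),\qquad m(r)\lesssim k(t)\quad\text{for } r<|t| .
$$
The Sobolev and H\"older inequalities also give $m(r)\lesssim r^{2s-1}\|\psi(t)\|_{H^s}^2$.

We now argue as in the Brezis-Gallou\"et inequality \cite{BG}. Let $y(t)=\log(e+\|\psi(t)\|_{H^s})$. There are $O(y(t))$ dyadic $r\le1$ with $r^{2s-1}\|\psi(t)\|_{H^s}^2\ge1$. The remaining $r$ contribute $O(1)$ to $\sum_rm(r)$. Consequently
$$
P(\psi(t))\lesssim\|\psi(t)\|_{L^2}^2+\sum_rm(r)\lesssim(1+k(t))\,y(t),\qquad t_1\le t<0 .
$$
By \eqref{growth},
$$
y(t)\le y(t_1)+C\int_{t_1}^t(1+k(t'))\,y(t')\,dt' .
$$
The weight $k$ is integrable, since
$$
\int_{-1}^0k(t)\,dt=\int_0^\infty\sqrt L\,e^{-\sqrt L}\,dL<\infty .
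$$
So $y$ is bounded on $[t_1,0)$ by Gronwall's lemma. This contradicts the blow-up alternative of Proposition \ref{lwp}. \qed

\section{Preliminaries for Proposition \ref{smoothing}}\label{sec-pre}

\subsection{Analysis on the sphere}\label{sph}
Let $\Sigma^j=\operatorname{diag}(\sigma^j,\sigma^j)$ and $\mathcal K=1+\Sigma\cdot(-ix\times\nabla)$. We use the following standard facts \cite[Section 4.6]{Th}. The operator $\mathcal K$ is self-adjoint on $L^2(\mathbb S^2;\mathbb C^4)$. It has an orthonormal basis of smooth eigenfunctions, and its eigenvalues are nonzero integers. It anticommutes with $\alpha_\omega$, and
\begin{align}\label{polar}
r\,\alpha\cdot\nabla\psi=\alpha_\omega\Big(\partial_r-\frac{\mathcal K}r\Big)(r\psi).
\end{align}

Choose an orthonormal basis $\{e_n\}$ of the negative spectral subspace, with $\mathcal Ke_n=-\kappa_ne_n$ and $\kappa_n\ge1$. The pairs $(e_n,-i\alpha_\omega e_n)$ form an orthonormal basis of $L^2(\mathbb S^2;\mathbb C^4)$. On the plane spanned by the $n$-th pair we have
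\begin{align}\label{blocks}
\mathcal K=-\kappa_n\sigma^3,\qquad\alpha_\omega=\sigma^2 .
\end{align}

\subsection{Similarity variables}
We parametrise $\mathcal C$ by
$$
t=-e^{-\tau}\cosh\rho,\qquad x=r\omega,\qquad r=e^{-\tau}\sinh\rho,\qquad(\tau,\rho,\omega)\in\R\times[0,\infty)\times\mathbb S^2 .
$$
The variable $\rho$ is the one defined in the Notations. We set
$$
\Psi=r\,e^{-\tau/2}\big(e^{\rho/2}\psi_\ou+e^{-\rho/2}\psi_\inn\big).
$$

\begin{lem}\label{sim}
Let $U\in C_c^\infty(\R^{1+3})$ be real, and let $\psi$ be a smooth solution to \eqref{lin} on $\R^{1+3}$ with finite charge $Q$. Then $\Psi$ is smooth up to $\rho=0$ and vanishes there. Moreover,
\begin{gather}
\partial_\tau\Psi+\alpha_\omega\Big(\partial_\rho-\frac{\mathcal K}{\sinh\rho}\Big)\Psi=ie^{-\tau}U\beta\Psi,\label{hyp-eq}\\
\sup_\tau\|\Psi(\tau)\|_{L^2(d\rho\,d\omega)}^2\le Q,\qquad
Z_{(-\infty,0)}[\psi]=\iiint\frac{|\Psi|^2}{\cosh\rho}\,d\tau\,d\rho\,d\omega .\label{hyp-norm}
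\end{gather}
\end{lem}

\begin{proof}
The first assertion is clear. Put $\chi=r\psi$. Both $\mathcal K$ and $\beta$ exchange the outgoing and incoming parts. So by \eqref{polar}, equation \eqref{lin} reads
$$
(\partial_t+\partial_r)\chi_\ou=\Big(\frac{\mathcal K}r+iU\beta\Big)\chi_\inn,\qquad
(\partial_t-\partial_r)\chi_\inn=\Big(-\frac{\mathcal K}r+iU\beta\Big)\chi_\ou .
$$
We have
$$
\partial_\tau\pm\partial_\rho=e^{-\tau\mp\rho}(\partial_t\pm\partial_r),\qquad
\Psi_\ou=e^{\frac{\rho-\tau}2}\chi_\ou,\qquad\Psi_\inn=e^{-\frac{\rho+\tau}2}\chi_\inn .
$$
Together with $e^{-\tau}/r=1/\sinh\rho$, these give \eqref{hyp-eq}.

The flux of the current in \eqref{cons} through the hyperboloid $\{\tau=\text{const}\}$ has density
$$
\big(|\psi|^2+\tanh\rho\;\psi^\dagger\alpha_\omega\psi\big)\,dx=|\Psi|^2\,d\rho\,d\omega .
$$
By the divergence theorem, the flux through the cap $\{\rho<R\}$ equals the charge in the flat disc with the same boundary. This is at most $Q$, which proves the first part of \eqref{hyp-norm}. The second part follows from $dt\,dr=e^{-2\tau}d\tau\,d\rho$.
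\end{proof}

\section{Carleman estimates: Proof of Proposition \ref{smoothing}}\label{sec-car}

\subsection{The one-dimensional estimate}
For $N\ge1$ let $h_0(\rho)=2N(1-e^{-\rho/2})$. This weight is bounded. It is essential that neither the weight nor the constant in the next lemma depends on $\kappa$ or $\nu$.

\begin{lem}\label{ode}
Let $\kappa\ge1$, $\nu\in\R$ and $N\ge1$. Let $G_1,G_2\in L^2(0,\infty)$. Suppose that $Y\in C^1([0,\infty);\mathbb C^2)\cap L^2$ satisfies $Y(0)=0$ and
$$
Y'=BY+G_1+G_2,\qquad B=-a\sigma^3+i\nu\sigma^2,\qquad a=\frac\kappa{\sinh\rho}.
$$
Then, with $C_*=16e^{16}$,
\begin{align}\label{carleman}
\int_0^\infty e^{2h_0}e^{-\frac\rho2}|Y|^2d\rho\le C_*\int_0^\infty e^{2h_0}\Big(\frac{e^{\rho/2}}N|G_1|^2+|Y||G_2|\Big)d\rho .
\end{align}
\end{lem}

\begin{proof}
\emph{Step 1: the weight.} Define $\rho_\kappa$ by $a(\rho_\kappa)=3$, and put
$$
p(\rho)=Ne^{-\rho/2}+2e^{-|\rho-\rho_\kappa|/2},\qquad h(\rho)=\int_0^\rho p .
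$$
We have $a'/a=-\coth\rho\le-1$. Hence $a\le3e^{-(\rho-\rho_\kappa)}$ for $\rho\ge\rho_\kappa$. It follows that
\begin{align}\label{p-prop}
|p'|\le\tfrac12p\ \text{ a.e.},\qquad h_0\le h\le h_0+8,\qquad p^2\ge a\ \text{ wherever } a\le3 .
\end{align}

\emph{Step 2: the multiplier.} Let
$$
\Omega=\sqrt{p^2+\nu^2},\qquad\Gamma=\frac{p\sigma^3+\nu\sigma^1}\Omega,\qquad\theta=\frac a{\Omega+a},\qquad H=\frac{\Omega-a\Gamma}{\Omega+a}.
$$
The matrix $\Gamma$ is a Hermitian involution. With $\Pi=\frac12(1+\Gamma)$ we have $H=1-2\theta\Pi$, so $\|H\|\le1$. Writing $y_+=|\Pi Y|$ and $y_-=|(1-\Pi)Y|$, we have
$$
|HY|^2=(1-2\theta)^2y_+^2+y_-^2 .
$$
The Pauli relations give
$$
B^*+B=-2a\sigma^3,\qquad B^*\Gamma+\Gamma B=-\frac{2ap}\Omega+\frac{2\nu}\Omega(p\sigma^1-\nu\sigma^3).
$$
Therefore
$$
(B+p)^*(\Omega-a\Gamma)+(\Omega-a\Gamma)(B+p)=2p\Omega+\frac{2a^2p}\Omega-4ap\Gamma=\frac{2p}\Omega(\Omega-a\Gamma)^2 .
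$$
Dividing by $\Omega+a$, we see that $\mathcal G=e^{2h}Y^\dagger HY$ satisfies, almost everywhere,
\begin{align}\label{G-id}
e^{-2h}\mathcal G'=\frac{2p}{1-\theta}|HY|^2+Y^\dagger H'Y+2\operatorname{Re}\,(HY)^\dagger(G_1+G_2).
\end{align}

\emph{Step 3: the term with $H'$.} We have $H'=-2\theta'\Pi-\theta\Gamma'$. Since $\theta/(1-\theta)=a/\Omega$ and $|\Omega'|\le\frac12\Omega$,
$$
-2\theta'=2\theta(1-\theta)\Big(\coth\rho+\frac{\Omega'}\Omega\Big)\ge\theta(1-\theta).
$$
The matrix $\Gamma'$ anticommutes with $\Gamma$, and $\|\Gamma'\|=|\nu p'|/\Omega^2\le p/(2\Omega)$. Thus
\begin{align}\label{Hprime}
\begin{aligned}
Y^\dagger H'Y&\ge\theta(1-\theta)y_+^2-\frac{\theta p}\Omega\,y_+y_-\\
&\ge\theta(1-\theta)y_+^2-\frac p{2(1-\theta)}\,y_-^2-\frac{(1-\theta)\theta^2p}{2\Omega^2}\,y_+^2 .
\end{aligned}
\end{align}
We claim that
\begin{align}\label{claim}
\frac{(1-\theta)\theta^2p}{\Omega^2}\le\theta(1-\theta)+\frac p{1-\theta}(1-2\theta)^2 .
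\end{align}

Suppose first that $\Omega\ge1$ or $a\le3$. Then \eqref{p-prop} gives
$$
\frac{\theta p}{\Omega^2}\le\frac\theta\Omega\le\min\Big\{\frac1\Omega,\frac a{\Omega^2}\Big\}\le1 ,
$$
and the first term on the right of \eqref{claim} suffices. In the remaining case we have $\Omega<1$ and $a>3$. Then $\theta>\frac34$ and
$$
\frac{\theta(1-\theta)}\Omega=\frac a{(\Omega+a)^2}\le\frac13\le2\theta-1 ,
$$
and the second term suffices. This proves \eqref{claim}. Inserting it into \eqref{Hprime}, we find
\begin{align}\label{Hfinal}
Y^\dagger H'Y\ge\frac12\theta(1-\theta)y_+^2-\frac p{2(1-\theta)}|HY|^2 .
\end{align}

\emph{Step 4: integration.} We use $2|HY||G_1|\le p|HY|^2+|G_1|^2/p$. Then \eqref{G-id} and \eqref{Hfinal} give
$$
e^{-2h}\mathcal G'\ge\frac p2|HY|^2+\frac12\theta(1-\theta)y_+^2-\frac{|G_1|^2}p-2|Y||G_2| .
$$
Since $(1-2\theta)^2+\theta(1-\theta)\ge\frac14$, the first two terms add up to at least $\frac18\min\{p,1\}|Y|^2$.

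The function $\mathcal G$ is locally Lipschitz on $(0,\infty)$, and $|\mathcal G|\le e^{2h}|Y|^2$ with $h$ bounded. So $\mathcal G$ tends to zero as $\rho\to0$, and also along some sequence $\rho\to\infty$. Integrating, we obtain
$$
\int_0^\infty e^{2h}\min\{p,1\}|Y|^2d\rho\le8\int_0^\infty e^{2h}\Big(\frac{|G_1|^2}p+2|Y||G_2|\Big)d\rho .
$$
Now \eqref{carleman} follows from $p\ge Ne^{-\rho/2}$ and $h_0\le h\le h_0+8$.
\end{proof}

\subsection{Proof of Proposition \ref{smoothing}}
By finite speed of propagation we may replace $\psi(t_1)$ by its restriction to $B_{|t_1|}$. It then suffices to prove $Z_I[\psi]\le e^{C_0A^2}Q$, where $Q$ is the total charge.

We next reduce to smooth $\psi$ and $U$. Approximate $\psi(t_1)$ in $L^2$ by $C_c^\infty$ functions. By truncating and mollifying $|t|U$, approximate $U$ almost everywhere by real $U_n\in C_c^\infty((t_1,t_2)\times\R^3)$ with $|U_n|\le A/|t|$. Duhamel's formula and dominated convergence show that the corresponding solutions converge in $C(I;L^2)$. By Fatou's lemma we may thus assume that we are in the setting of Lemma \ref{sim}, with
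\begin{align}\label{pot}
|e^{-\tau}U|\le\frac A{\cosh\rho}\le2Ae^{-\rho}\quad\text{on }\mathcal C .
\end{align}

Fix a real $\zeta_0\in C_c^\infty(\R)$ with $\zeta_0(0)=1$, and put $\zeta(\tau)=\zeta_0(\delta\tau)$ for $\delta>0$. By \eqref{hyp-eq},
$$
\partial_\rho(\zeta\Psi)=\Big(\frac{\mathcal K}{\sinh\rho}-\alpha_\omega\partial_\tau\Big)(\zeta\Psi)+F_1+F_2,\qquad
F_1=ie^{-\tau}U\alpha_\omega\beta\,\zeta\Psi,\quad F_2=\zeta'\alpha_\omega\Psi .
$$
By \eqref{hyp-norm}, the functions $\zeta\Psi$, $F_1$ and $F_2$ belong to $L^2(d\tau\,d\rho\,d\omega)$.

Take the Fourier transform in $\tau$, with the convention $\partial_\tau\mapsto-i\nu$, and project onto the $n$-th plane of Section \ref{sph}. By \eqref{blocks}, for almost every $\nu$ the result satisfies the hypotheses of Lemma \ref{ode} with $\kappa=\kappa_n$. Here $G_1$ and $G_2$ are the components of $F_1$ and $F_2$.

We integrate \eqref{carleman} in $\nu$ and sum over $n$. Using Plancherel's theorem, \eqref{pot} and $h_0\le2N$, we get
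$$
\iiint e^{2h_0-\frac\rho2}|\zeta\Psi|^2\le\frac{4C_*A^2}N\iiint e^{2h_0-\frac{3\rho}2}|\zeta\Psi|^2+C_*e^{4N}\|\zeta\Psi\|_{L^2}\|\zeta'\Psi\|_{L^2}.
$$
Choose $N=8C_*A^2$. The first term on the right is finite, and it is absorbed by the left-hand side. For the second, \eqref{hyp-norm} gives
$$
\|\zeta\Psi\|_{L^2}\|\zeta'\Psi\|_{L^2}\le Q\,\|\zeta\|_{L^2(\R)}\|\zeta'\|_{L^2(\R)}=Q\,\|\zeta_0\|_{L^2(\R)}\|\zeta_0'\|_{L^2(\R)} .
$$
This bound is independent of $\delta$. Letting $\delta\to0$ and using Fatou's lemma, we arrive at
$$
\iiint e^{-\frac\rho2}|\Psi|^2\,d\tau\,d\rho\,d\omega\lesssim e^{32C_*A^2}Q .
$$
Since $1/\cosh\rho\le2e^{-\rho/2}$ and $A\ge1$, the proposition follows from \eqref{hyp-norm}. \qed

\section{Scattering: Proof of Theorem \ref{scat-thm}}\label{sec-scat}

The map $\psi\mapsto\psi(-t,-x)$ takes \eqref{lin} to the same equation with potential $-U(-t,-x)$. So it suffices to prove the following linear statement. If $|U|\le A/|t|$ for $t\le-1$, with $A\ge1$, then for every solution $u$ to \eqref{lin} the limit of $S(-t)u(t)$ as $t\to-\infty$ exists in $L^2$. The theorem then follows with $U=\phi$.

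Both flows are unitary, so by density we may assume that $u(-1)$ is supported in a ball $B_R$. Then $u(t)$ is supported in $\{|x|<R-t\}$ for $t\le-1$. Translate time so that $t=R$ becomes $t=0$. On $J=(-\infty,-R-1]$ the solution is now supported in $\mathcal C$, and $|U|\le A'/|t|$ there, with $A'=(R+1)A$. Proposition \ref{smoothing} and monotone convergence give
$$
Z_J[u]\le e^{C_0A'^2}\|u\|_{L^2}^2<\infty .
$$

Let $I=[t_1,t_2]\subset J$ and $w(t)=S(t)f$ with $\|f\|_{L^2}=1$. Proposition \ref{smoothing} with zero potential gives $Z_I[w]\le e^{C_0}$. By \eqref{dual} and \eqref{CS}, and taking the supremum over $f$, we obtain
$$
\|S(-t_2)u(t_2)-S(-t_1)u(t_1)\|_{L^2}\lesssim A'Z_I[u]^{\frac12}.
$$
The right-hand side tends to zero as $t_1,t_2\to-\infty$. \qed

\section{Two spatial dimensions: Proof of Theorem \ref{2d-thm}}\label{sec-2d}

Let $P_\lambda$, $\lambda=1,2,4,\dots$, be the inhomogeneous Littlewood-Paley projections on $\R^2$. The next estimate is of the type used in \cite{CL}. We prove it by the Cauchy-Schwarz method of Klainerman and Machedon \cite{KM}.

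\begin{lem}\label{bil}
Let $w_k(t)=S(t)f_k$ for $k=1,2$. Then
$$
\|P_\lambda(w_1^\dagger\beta w_2)\|_{L^2(\R^{1+2})}\lesssim\lambda^{\frac12}\|f_1\|_{L^2}\|f_2\|_{L^2}.
$$
\end{lem}

\begin{proof}
Splitting into half waves, we may assume that $\alpha\cdot v_k(\eta)\widehat{f_k}(\eta)=\widehat{f_k}(\eta)$, where $v_k(\eta)=\theta_k\eta/|\eta|$ and $\theta_k=\pm1$. Up to a constant, the spatial Fourier transform of $w_1^\dagger\beta w_2$ is
$$
W(t,\xi)=\int e^{-it\Phi_\xi(\eta)}\,\widehat{f_1}(\eta)^\dagger\beta\widehat{f_2}(\eta+\xi)\,d\eta,\qquad\Phi_\xi(\eta)=\theta_2|\eta+\xi|-\theta_1|\eta| .
$$
Note that $\nabla\Phi_\xi(\eta)=v_2(\eta+\xi)-v_1(\eta)$. Since $\beta$ anticommutes with $\alpha$,
$$
2\,\widehat{f_1}(\eta)^\dagger\beta\widehat{f_2}(\eta+\xi)=\widehat{f_1}(\eta)^\dagger\beta\,\big(\alpha\cdot\nabla\Phi_\xi(\eta)\big)\,\widehat{f_2}(\eta+\xi).
$$

Suppose first that $\widehat{f_1}$ is supported in a square $\mathsf q$ of side $\lambda$. For $\xi\ne0$ the level curves of $\Phi_\xi$ lie on conics, so their length inside $\mathsf q$ is $O(\lambda)$. We apply Plancherel's theorem in $t$, the coarea formula, and the Cauchy-Schwarz inequality on each curve. As $|\nabla\Phi_\xi|\le2$, this gives
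\begin{align*}
\|W(\cdot,\xi)\|_{L^2_t}^2&\lesssim\int_\R\Big(\int_{\{\Phi_\xi=\tau\}}|\widehat{f_1}(\eta)||\widehat{f_2}(\eta+\xi)|\,d\ell(\eta)\Big)^2d\tau\\
&\lesssim\lambda\int|\widehat{f_1}(\eta)|^2|\widehat{f_2}(\eta+\xi)|^2\,d\eta .
\end{align*}
Integrate over $|\xi|\lesssim\lambda$. Only the part of $\widehat{f_2}$ in a fixed dilate of $\mathsf q$ contributes. The general case follows by tiling the plane with such squares and summing with the Cauchy-Schwarz inequality.
\end{proof}

By Bernstein's inequality, $\|V_b*P_\lambda g\|_{L^\infty}\lesssim\lambda^{-1}\|P_\lambda g\|_{L^2}$. Summing Lemma \ref{bil} over $\lambda$ therefore gives
$$
\|V_b*(w_1^\dagger\beta w_2)\|_{L^2_tL^\infty_x}\lesssim\|f_1\|_{L^2}\|f_2\|_{L^2}.
$$
On the time interval $[0,T]$ define
$$
\|\psi\|_X=\|\psi(0)\|_{L^2}+\|(\partial_t+\alpha\cdot\nabla)\psi\|_{L^1_tL^2_x}.
$$
This norm controls $\|\psi\|_{L^\infty_tL^2_x}$. By Duhamel's formula, each element of $X$ is a superposition of free waves with sharp time cutoffs. So Minkowski's inequality gives
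$$
\|V_b*(\psi_1^\dagger\beta\psi_2)\|_{L^2_tL^\infty_x}\lesssim\|\psi_1\|_X\|\psi_2\|_X .
$$
Hence
$$
\big\|[V_b*(\psi_1^\dagger\beta\psi_2)]\beta\psi_3\big\|_{L^1_tL^2_x}\lesssim T^{\frac12}\prod_{k=1}^3\|\psi_k\|_X,\qquad\|M\beta\psi\|_{L^1_tL^2_x}\le MT\|\psi\|_X .
$$
The contraction principle yields a unique solution in $X$, depending on the data in a locally Lipschitz way. The existence time $T$ depends only on $\|\psi_0\|_{L^2}$, $M$ and $b$. The potential $\phi$ is real and belongs to $L^1_tL^\infty_x$, so the charge is conserved. The local argument can therefore be repeated with the same $T$ indefinitely, in both time directions. \qed

\end{document}
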